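\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KhR}{\mathrm{KhR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Coeq}{Coeq}

\title[A short proof of the 1D inputs handle formulas]{A Short Proof of the Handle Formulas for the 1-Dimensional Inputs Skein Lasagna Module}
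\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montague and Sullivan recently determined how the Khovanov skein lasagna module with 1-dimensional inputs changes under handle attachment. We give a short proof of their theorem, in which one exact sequence covers handles of index $2$, $3$ and $4$. A filling can be cut along either of two parallel cocores of a handle, and the lasso relation says that the two cuts agree. Every isotopy is a product of isotopies that each avoid one of the two cuts, so no analysis of generic one-parameter families is needed. The proof also shows that the lasso relation implies all of the cabling relations.
\end{abstract}

\maketitle

\section{Introduction}

The skein lasagna module of Morrison--Walker--Wedrich \cite{MWW22} extends Khovanov homology to links in the boundary of any compact oriented $4$-manifold. It is spanned by surfaces in the complement of a collection of input balls, and it is usually computed from a handle decomposition. The formula for $2$-handles is due to Manolescu--Neithalath \cite{MN22}, and those for $1$- and $3$-handles to Manolescu--Walker--Wedrich \cite{MWW23}. Martin--Stelow--Wattal \cite{MSW26} extended these formulas to other link homology theories.

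Ren--Sullivan--Wedrich--Willis--Zhang \cite{RSWWZ25} constructed a variant whose inputs are $1$-handlebodies, labeled by the link homology of Rozansky and Willis \cite{Roz10,Wil21}. This homology has a version $\KhR^-_{2,O}$ for null-homologous links and a version $\KhR^-_{2,T}$ for $2$-divisible links. The resulting modules are denoted $\ol{\Sk}_0^{2,\diamond}(X;L)$, $\diamond\in\{O,T\}$.

Montague--Sullivan \cite{MS26} found the handle formulas for this variant. Their $2$-handle formula starts from the cabled homology $\ul{\KhR}^-_{2,\diamond}(K,L)$ of the attaching link $K=K_1\cup\dots\cup K_m$. Since a $1$-dimensional input can pass through the cocore of a $2$-handle, a further relation is required. Let $K(i)$ be the connected sum of $K$, along $K_i$, with the link of two oppositely oriented $0$-framed fibers in $S^1\times S^2$. Two components of $K(i)$ run once over the new $1$-handle. Attaching a $2$-handle along either of them cancels the $1$-handle, and capping the cable of that component with disks gives maps
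\[
\Phi,\Psi\colon\bigoplus_{i=1}^m\ul{\KhR}^-_{2,\diamond}(K(i),L)\longrightarrow\ul{\KhR}^-_{2,\diamond}(K,L).
\]
The \emph{lasso relation} is $\Phi(w)\sim\Psi(w)$.

The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MS26}}]\label{thm:main}
Let $X_1\subset X_2\subset X_3\subset X_4$ be a handle decomposition of a compact oriented $4$-manifold, with $X_j$ the union of the handles of index at most $j$. Let $K\subset\del X_1$ be the attaching link of the $2$-handles, and let $S_1,\dots,S_p\subset\del X_2$ be the attaching spheres of the $3$-handles, with oriented equators $\gamma_1,\dots,\gamma_p$. Let $L\subset\del X_4$ be a link, regarded as a link in $\del X_1$ that misses the handles of index at least $2$. For $\diamond\in\{O,T\}$ the following hold.
\begin{enumerate}
\item Evaluation is a natural isomorphism $\ol{\Sk}_0^{2,\diamond}(X_1;L)\cong\KhR^-_{2,\diamond}(\del X_1,L)$.
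\item Capping cables with core-parallel disks induces an isomorphism
\[
\Coeq\Big(\Phi,\Psi\colon\bigoplus_{i=1}^m\ul{\KhR}^-_{2,\diamond}(K(i),L)\rightrightarrows\ul{\KhR}^-_{2,\diamond}(K,L)\Big)\cong\ol{\Sk}_0^{2,\diamond}(X_2;L).
\]
\item Let $\Delta^\pm$ cap each $\gamma_i$ with the two hemispheres of $S_i$. Inclusion induces an isomorphism
\[
\Coeq\Big(\Delta^+,\Delta^-\colon\bigoplus_{i=1}^p\ol{\Sk}_0^{2,\diamond}(X_2;L\cup\gamma_i)\rightrightarrows\ol{\Sk}_0^{2,\diamond}(X_2;L)\Big)\cong\ol{\Sk}_0^{2,\diamond}(X_3;L).
\]
\item Inclusion induces an isomorphism $\ol{\Sk}_0^{2,\diamond}(X_3;L)\cong\ol{\Sk}_0^{2,\diamond}(X_4;L)$.
\end{enumerate}
These isomorphisms respect the homological, quantum and skein gradings.
\end{theorem}

\subsection{The Argument}

To invert the map in (2), one straightens a filling near the cocores and cuts it along them. The difficulty is to show that the result does not depend on the straightening. In \cite[Section 4.4]{MS26} this is done by following a generic one-parameter family of fillings. Its critical points are sorted into cups, caps and switches, and the family is put into a normal form near each switch. Two-parameter families are then used to compare normal forms.

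We instead fix \emph{two} parallel cocores in each handle. Removing both creates the $1$-handle and the link $K(i)$, and the lasso relation says that a filling which is straight near both cocores gives the same class whichever one is cut. Straightenings near the two cocores have disjoint supports, so they can be done simultaneously. Hence \emph{every} cut along the first cocore agrees with \emph{every} cut along the second, and neither can depend on its straightening. The common value is unchanged by an isotopy that avoids either cut, and such isotopies generate all isotopies.

The only general position used is Sard's theorem, applied to one filling at a time. The argument is the same for handles of index $2$, $3$ and $4$ (Theorem \ref{thm:exact}). It does not use the braid or annulus relations, which therefore follow from the lasso relation. For the annulus relations this was shown in \cite[Section 4.5]{MS26}.

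\subsection{Earlier Work}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{MS26}. We take its definitions but use none of its results. In particular, the half turn that exchanges $\Phi$ and $\Psi$ comes from \cite[Section 4.5]{MS26}, where it is a tool for calculations. Item (1) is due to \cite{RSWWZ25}, and we include its short proof. The capping map, Lemma \ref{lem:cap}, and the straightening of a surface near a cocore go back to \cite{MN22}. The form of item (3) is that of \cite[Theorem 3.7]{MWW23}. Fragmentation of isotopies (Lemma \ref{lem:frag}) is classical \cite{PS70,EK71}, and has been used to prove locality statements in skein theory by Morrison--Walker \cite{MW12} and Runkel--Schweigert--Tham \cite{RST24}. What we add is the comparison of two independent cuts.

\section{Background}

\subsection{Notation and Conventions}

We work over $\Q$ and in the smooth category.
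\begin{itemize}
\item All $4$-manifolds are compact and oriented, and corners are rounded without comment. Links and surfaces are oriented, and are framed by a nowhere zero normal vector field.
\item A \emph{$1$-handlebody} is a finite, possibly empty, disjoint union of manifolds $\natural^nS^1\times B^3$ with $n\geq0$.
\item We fix $\diamond\in\{O,T\}$ and write $\cH=\KhR^-_{2,\diamond}$ and $\Sk=\ol{\Sk}_0^{2,\diamond}$. We put $R=\Z$ if $\diamond=O$ and $R=\Z/2$ if $\diamond=T$.
\item The shift $\{n\}$ raises quantum degree by $n$.
\end{itemize}

The one fact about link homology that we quote is the functoriality on which the definition of $\Sk$ rests. We use the $\mathfrak{gl}_2$ version, which has no sign ambiguity.

\begin{theorem}[{\cite[Section 3.1 and Remark 3.5]{RSWWZ25}}]\label{thm:functor}
A link $J$ in the boundary of a $1$-handlebody $B$ has a bigraded vector space $\cH(J)$. If $B\subset\Int B'$ are $1$-handlebodies, a cobordism $\Sigma\subset B'\setminus\Int B$ from $J$ to $J'$ induces a map $\cH(\Sigma)\colon\cH(J)\to\cH(J')$ of bidegree $(0,-\chi(\Sigma))$. These assignments are natural under diffeomorphisms, send product cobordisms to identity maps, and respect composition and disjoint union. They extend the $\mathfrak{gl}_2$ homology of links in $S^3$.
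\end{theorem}

By convention $\cH(J)=0$ unless $[J]=0$ in $H_1(\del B;R)\cong H_1(B;R)$. This is compatible with composition, because $[J]=0$ implies $[J']=0$. We also recall that in $\mathfrak{gl}_2$ homology an unknotted sphere in $B^4$ evaluates to $0$, and to $1$ if it carries a dot.

\section{1-dimensional inputs skein lasagna modules}

\subsection{Fillings}

Let $X$ be a $4$-manifold and $L\subset\del X$ a link.

\begin{definition}[{\cite[Definition 3.4]{RSWWZ25}}]
A \emph{filling} of $(X,L)$ is a triple $F=(B,\Sigma,v)$. The \emph{input} $B\subset\Int X$ is a $1$-handlebody, the \emph{skein} $\Sigma\subset X\setminus\Int B$ is a cobordism from a link $J\subset\del B$ to $L$, and $v\in\cH(J)$. The vector space $\Sk(X;L)$ is spanned by fillings, modulo:
\begin{itemize}
\item isotopy of $\Sigma$ rel boundary;
\item linearity in $v$;
\item \emph{enclosement}: $F\sim\big(B',\,\Sigma\setminus\Int B',\,\cH(\Sigma\cap B')v\big)$ whenever $B'\subset\Int X$ is a $1$-handlebody with $B\subset\Int B'$ and $\del B'$ transverse to $\Sigma$.
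\end{itemize}
For homogeneous $v$, the filling has bidegree $\deg v+(0,-\chi(\Sigma))$. Its \emph{skein grading} is the class in $H_2(X,L;R)$ of $\Sigma$, closed up by a chain in $B$.
\end{definition}

Gluing a fixed $4$-manifold and surface onto $(X,L)$ respects these relations, and so induces a linear map. As usual, skeins are made into products near the boundary before gluing.

\subsection{Properties}

An \emph{isotopy} of $(X,L)$ will mean a smooth family $\phi_t$ of diffeomorphisms of $X$, with $\phi_0=\id$, that fixes a neighborhood of $L$ in $\del X$. Here and below, an isotopy \emph{fixes} a set if every $\phi_t$ is the identity on it. We write $\phi$ for the final map.

\begin{lemma}\label{lem:frag}
Let $A_0,A_1\subset X$ be disjoint closed sets, $\phi_t$ an isotopy, and $t_0$ a time. For small $|t|$ we have $\phi_{t_0+t}=a_tb_t\phi_{t_0}$, where $a_t$ and $b_t$ are isotopies that fix neighborhoods of $A_0$ and $A_1$, respectively.
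\end{lemma}

\begin{proof}
Replacing $\phi_t$ by $\phi_{t_0+t}\phi_{t_0}^{-1}$, we may assume $t_0=0$. Let $V_t$ be the vector field generating $\phi_t$. Choose a function $f$ equal to $0$ near $A_0$ and to $1$ near $A_1$, and let $a_t$ be the flow of $fV_t$. For small $|t|$ we have $a_t=\phi_t$ near $A_1$. Put $b_t=a_t^{-1}\phi_t$.
\end{proof}

A first consequence is the familiar fact that inputs are allowed to move.

\begin{lemma}\label{lem:move}
If $\phi$ is an isotopy of $(X,L)$, then $\phi F=F$ in $\Sk(X;L)$ for every filling $F$.
\end{lemma}

\begin{proof}
We show that the class of $\phi_tF$ is locally constant in $t$. Since $F$ and $\phi$ are arbitrary, it suffices to do so at $t=0$. Let $B'$ be the input $B$ with a thin collar added, and apply Lemma \ref{lem:frag} with $A_0=X\setminus\Int B'$ and $A_1=B$. Then $b_t$ moves only the skein, rel boundary. For small $|t|$, the fillings $b_tF$ and $a_tb_tF$ become equal after enclosement in $B'$, by naturality of $\cH$.
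\end{proof}

\begin{proposition}\label{prop:one}
If $X$ is a $1$-handlebody, then $\mathrm{ev}(B,\Sigma,v)=\cH(\Sigma)v$ defines a bigraded isomorphism $\Sk(X;L)\to\cH(L)$. It commutes with diffeomorphisms, and identifies the gluing map of a cobordism as in Theorem \ref{thm:functor} with the map induced on $\cH$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:functor}, $\mathrm{ev}$ is well defined and has the stated compatibilities. Let $X^\circ$ be the closed complement of a collar of $\del X$. The map $v\mapsto(X^\circ,L\times I,v)$ is a right inverse of $\mathrm{ev}$. It is surjective, since any filling can be isotoped to meet the collar in $L\times I$ and then enclosed in $X^\circ$.
\end{proof}

\section{2-handles}

Let $X'$ be obtained from a $4$-manifold $X$ by attaching $m$ handles of index $k$ away from $L$. The main case is $k=2$. We allow $k=3,4$ as well, for use in Section \ref{sec:34}.

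\subsection{Cabled Modules}

Let $C_i\cong D^{4-k}$ be the cocore of the $i$th handle, and let $C=\bigsqcup_iC_i$. Choose a tubular neighborhood $\R^k\times C\subset X'\setminus L$ that meets $\del X'$ in $\R^k\times\del C$. We use the following closed disks in $\R^k$ (Figure \ref{fig:disks}):
\begin{itemize}
\item $D_\pm\subset U_\pm$ have center $(\pm3,0,\dots,0)$ and radii $1$ and $2$;
\item $E$ has center $0$ and radius $6$.
\end{itemize}
We choose the coordinates so that the handles are $D_+\times C$. Thus $X=X'\setminus(\Int D_+\times C)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\draw (0,0) circle (6);
\draw[dashed] (3,0) circle (2);
\draw[dashed] (-3,0) circle (2);
\draw[fill=gray!25] (3,0) circle (1);
\draw[fill=gray!25] (-3,0) circle (1);
\draw[dotted,thick] (0,-6)--(0,6);
\node at (3,0) {\small $D_+$};
\node at (-3,0) {\small $D_-$};
\node at (3,2.7) {\small $U_+$};
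\node at (-3,2.7) {\small $U_-$};
\node at (0.6,-4.5) {\small $\delta$};
\node at (5.1,4.7) {\small $E$};
\end{tikzpicture}
\caption{The core directions of a handle. A parallel cocore lies over each point. The disk $\delta$ is used in Section \ref{sec:34}.}
\label{fig:disks}
\end{figure}

For $k=2$, fix distinct points $p_1^\pm,p_2^\pm,\dots$ in the interior of $C_i$. A \emph{pattern} in $C_i$ is a signed set $\{p_1^+,\dots,p_a^+,p_1^-,\dots,p_b^-\}$ with $a,b\geq0$, and its \emph{level} is $a-b\in R$. For $k\geq3$ the only pattern is the empty set. A pattern $P$ in $C$ consists of a pattern $P_i$ in each $C_i$. We orient the disks $D_\pm\times P$ according to the signs and give them the product framing. For $k=2$, the links $K(P)=\del D_+\times P$ are the cables of the attaching link $K$. Put
\[
M=\bigoplus_P\Sk\big(X;K(P)\cup L\big)\{-|P|\}.
\]
Gluing in $(D_+\times C,\,D_+\times P)$ defines the bigraded \emph{capping map} $c\colon M\to\Sk(X';L)$.

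\begin{definition}[{\cite[Section 4.2]{MS26}}]\label{def:cabled}
For $k=2$, the \emph{cabled module} $\ul M$ is the quotient of $M$ by the \emph{cabling relations}
\[
\beta v\sim v,\qquad\psi_i^{[0]}v\sim0,\qquad\psi_i^{[1]}v\sim v\qquad(1\leq i\leq m).
\]
Here $\beta$ braids equally oriented strands of the cable of $K_i$, and $\psi_i^{[d]}$ creates two oppositely oriented strands of that cable by means of an annulus with $d$ dots. When $X$ is a $1$-handlebody, Proposition \ref{prop:one} replaces $\Sk$ by $\cH$, and $\ul M$ is the \emph{cabled Rozansky--Willis homology} $\ul{\KhR}^-_{2,\diamond}(K,L)$.
\end{definition}

\begin{remark}
For $1$-handlebodies, \cite{MS26} writes the first relation with permutations in place of braids. A permutation acts there through a braid that lifts it, so the quotient is the same.
\end{remark}

\begin{lemma}\label{lem:cap}
Capping the cable of $K_i$ with core-parallel disks kills the cabling relations of $K_i$. In particular, $c$ factors through $\ul M$.
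\end{lemma}

\begin{proof}
The cobordisms in question are products of $S^1$ with a tangle, in a collar of the attaching region. Absorb this collar into the handle $D^2\times C_i$. If we view $\beta$ as a loop of configurations in $C_i$, the capped braid cobordism is the graph of $x\mapsto\beta(|x|^2)$ over $D^2$. The graphs of $x\mapsto\beta(t+(1-t)|x|^2)$ give a framed isotopy, rel boundary, from it to the core-parallel disks.

An annulus and the two disks that cap it form a sphere bounding a ball $D^2\times(\text{arc})$, disjoint from the rest of the filling. Enclosement in a neighborhood of this ball replaces the sphere by the scalar $0$ if $d=0$, and by $1$ if $d=1$.
\end{proof}

\subsection{The lasso relation}\label{subsec:lasso}

Remove a second cocore of the $i$th handle, and put
\[
X^i=X\setminus(\Int D_-\times C_i),\qquad
M_i=\bigoplus_{P,Q}\Sk\big(X^i;K(P)\cup(\del D_-\times Q)\cup L\big)\{-|P|-|Q|\},
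\]
where $Q$ ranges over the patterns in $C_i$.

Let $r\colon\R^k\to\R^k$ rotate the first two coordinates of $x$ through an angle $\theta(|x|)$, where $\theta=\pi$ on $[0,5]$ and $\theta=0$ near $[6,\infty)$. Let $\rho_i$ be $r\times\id$ on $\R^k\times C_i$ and the identity on the rest of $X'$. Scaling $\theta$ shows that this \emph{half turn} is an isotopy of $(X',L)$. It exchanges $D_+\times C_i$ and $D_-\times C_i$, so it preserves $X^i$ and acts on $M_i$, exchanging $P_i$ and $Q$. Define $\Phi_i,\Psi_i\colon M_i\to M$ by
\[
\Phi_i=\text{gluing in }(D_-\times C_i,\,D_-\times Q),\qquad\Psi_i=\Phi_i\circ\rho_i,
\]
and let $\Phi,\Psi\colon\bigoplus_iM_i\to M$ be their sums.

For $k=2$ these are the maps of \cite[Section 4.3]{MS26}, written in coordinates. Indeed, $\R^2\setminus\Int(D_+\cup D_-)$ is the boundary connected sum of $\R^2\setminus\Int D_+$ with an annulus $A$ that has $\del D_-$ as one boundary circle. Multiplying by $C_i$ gives
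\[
X^i=X\,\natural\,(A\times C_i)=X\,\natural\,(S^1\times B^3).
\]
The link $\del A\times\{0\}$ consists of two oppositely oriented $0$-framed fibers of $S^1\times S^2$. So $\del D_+\times\{0\}$ and $\del D_-\times\{0\}$ are the two components of $K(i)$ that run over the new $1$-handle, the first being the one summed with $K_i$. The canceling $2$-handles along them are $D_+\times C_i$ and $D_-\times C_i$, and the disks that cap their cables are $D_+\times P_i$ and $D_-\times Q$. Attaching the second handle gives back $X$ and induces $\Phi_i$. Attaching the first gives a manifold that is identified with $X$ by the half turn, as in \cite[Section 4.5]{MS26}, and induces $\Psi_i$.

Still for $k=2$, let $\ul M_i$ be the quotient of $M_i$ by the cabling relations of $K(i)$. The map $\Phi_i$ kills the relations of $\del D_-\times\{0\}$ by Lemma \ref{lem:cap}, and sends the others to the cabling relations of $K$. The half turn permutes the relations. Hence $\Phi_i$ and $\Psi_i$ descend to maps $\ul M_i\to\ul M$.

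\subsection{A 2-handle formula}

We prove the formula before imposing any cabling relations.

\begin{theorem}\label{thm:exact}
For $k\in\{2,3,4\}$, the following sequence is exact:
\[
\bigoplus_{i=1}^mM_i\xrightarrow{\ \Phi-\Psi\ }M\xrightarrow{\ c\ }\Sk(X';L)\longrightarrow0.
\]
\end{theorem}

\begin{corollary}\label{cor:two}
For $k=2$, the map $c$ induces a bigraded isomorphism
\[
\Coeq\Big(\Phi,\Psi\colon\bigoplus_i\ul M_i\rightrightarrows\ul M\Big)\cong\Sk(X';L).
\]
If $X$ is a $1$-handlebody, a skein grading is determined by its intersection numbers $\alpha\in R^m$ with the cocores. The summand in that grading is the coequalizer of the maps from the parts of $\ul{\KhR}^-_{2,\diamond}(K(i),L)$ of level $(\alpha,\alpha_i)$ to the part of $\ul{\KhR}^-_{2,\diamond}(K,L)$ of level $\alpha$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cap}, the isomorphism $M/\im(\Phi-\Psi)\to\Sk(X';L)$ of Theorem \ref{thm:exact} factors through the coequalizer, which is a quotient of its source. This proves the first claim.

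If $X$ is a $1$-handlebody, then $H_2(X;R)=0$, so $H_2(X';R)$ injects into $H_2(X',X;R)=R^m$. Thus $\alpha$ determines the skein grading, and $c$ sends level $\alpha$ to grading $\alpha$. The $(P,Q)$ summand of $M_i$ vanishes unless $P_i$ and $Q$ have the same level, because the difference of their levels is the intersection number of the link with the sphere of the new $S^1\times S^2$ summand. So only the levels $(\alpha,\alpha_i)$ occur, and both $\Phi_i$ and $\Psi_i$ send level $(\alpha,\alpha_i)$ to level $\alpha$.
\end{proof}

It remains to prove Theorem \ref{thm:exact}. We will straighten fillings inside the disjoint sets $N_\pm=U_\pm\times C$. An isotopy supported in $N_\pm$ cannot always move a thick input off a cocore, so we work with the core of the input instead.

A \emph{core} of a filling $F=(B,\Sigma,v)$ with input link $J$ is a finite graph $\Gamma\subset\Int B$ with smooth edges, together with an identification $B\setminus\Gamma=\del B\times[0,\infty)$ for which
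\[
\widehat\Sigma=\Sigma\cup\big(J\times[0,\infty)\big)
\]
is a smooth framed surface. Cores exist, since $B$ is a regular neighborhood of a graph and the collar of $\del B$ can be chosen to continue $\Sigma$. Isotopies carry cores to cores, and $\Gamma\cup\widehat\Sigma$ is compact. For $s\geq0$ put
\[
B_s=\Gamma\cup\big(\del B\times[s,\infty)\big),\qquad F_s=\big(B_s,\ \widehat\Sigma\setminus\Int B_s,\ v\big).
\]
Then $F_0=F$, and enclosement in $B_s$ turns $F_{s'}$ into $F_s$ for $s'>s$. Every neighborhood of $\Gamma$ contains $B_s$ for large $s$.

A cored filling is \emph{straight over $D_\pm$} if $\Gamma$ misses $D_\pm\times C$ and $\widehat\Sigma$ meets it in $D_\pm\times P$, with its orientation and framing, for some pattern $P$.

\begin{lemma}\label{lem:straight}
\leavevmode
\begin{enumerate}
\item For each cored filling $F$ of $(X',L)$ and each sign, there is an isotopy $\sigma_\pm$ supported in $N_\pm$ such that $\sigma_\pm F$ is straight over $D_\pm$.
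\item Every $1$-handlebody $B\subset\Int X'$ can be moved off $N_+$ by an isotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the projection $\R^k\times C\to\R^k$. Since $k\geq2$, Sard's theorem gives a point of $\Int U_\pm$ that is not in the image of $\Gamma$ and is a regular value on $\widehat\Sigma$. Let $D$ be a small disk about it. By compactness, $\Gamma$ misses $D\times C$, and so does $\widehat\Sigma$ if $k\geq3$.

If $k=2$, then $\widehat\Sigma\cap(D\times C_i)$ is a finite covering of $D$. It is therefore the graph of a map from $D$ to the space of configurations of $a$ positive and $b$ negative framed points in $\Int C_i$, for some $a$ and $b$. This space is connected and $D$ is contractible, so the map is homotopic to the constant map at a pattern. By isotopy extension, the homotopy is realized by an isotopy that preserves the fibers and is supported over a small neighborhood of $D$.

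In all cases, finish by carrying $D$ onto $D_\pm$ with an isotopy of $\R^k$ supported in $\Int U_\pm$.

(2) As above, a core graph of $B$ misses $D\times C$ for some small disk $D$, and so does $B_s$ for large $s$. Shrink $B$ onto $B_s$ along the collar. Then carry $D$ onto $U_+$ with a compactly supported isotopy of $\R^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For a filling $w$ in $M_i$, the filling $c\Psi_i(w)$ is the image of $c\Phi_i(w)$ under the isotopy $\rho_i$. So $c\Phi=c\Psi$ by Lemma \ref{lem:move}, and $c$ is defined on $\ol M=M/\im(\Phi-\Psi)$. We construct an inverse $g$.

Let $F$ be a cored filling of $(X',L)$. If $F$ is straight over $D_+$, then for large $s$ the filling $F_s$ restricts to a filling of $(X,K(P)\cup L)$. By enclosement, its class $[F]_+\in\ol M$ is the same for all $s$ such that $B_s$ misses $D_+\times C$. If $F$ is straight over $D_-$, put $[F]_-=[\rho F]_+$, where $\rho=\rho_1\cdots\rho_m$. These classes have two properties.
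\begin{enumerate}
\item[(A)] \emph{If $F$ is straight over $D_\pm$ and the isotopy $\phi$ fixes $N_\pm$, then $[\phi F]_\pm=[F]_\pm$.} For the sign $+$, this is Lemma \ref{lem:move} applied to $(X,K(P)\cup L)$. For the sign $-$, conjugate $\phi$ by $\rho$.
\item[(B)] \emph{If $F$ is straight over both $D_+$ and $D_-$, then $[F]_+=[F]_-$.} Indeed, for large $s$ the restriction of $F_s$ to $X^i$ is an element of $M_i$, whose images under $\Phi_i$ and $\Psi_i$ represent $[F]_+$ and $[\rho_iF]_+$. So $[F]_+=[\rho_iF]_+$. Since $\rho_iF$ is again straight over both disks, we may apply $\rho_1,\dots,\rho_m$ in turn.
\end{enumerate}

\emph{Step 1: the definition of $g$.} Let $F$ be any cored filling, and choose $\sigma_+$ and $\sigma_-$ as in Lemma \ref{lem:straight}(1). Their supports are disjoint, so $\sigma_-\sigma_+F=\sigma_+\sigma_-F$, and this filling is straight over both disks. Applying (A), (B) and (A) gives
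\[
[\sigma_+F]_+=[\sigma_-\sigma_+F]_+=[\sigma_+\sigma_-F]_-=[\sigma_-F]_-.
\]
The left side does not involve $\sigma_-$, and the right side does not involve $\sigma_+$. Their common value $g(F)$ is therefore independent of both choices.

\emph{Step 2: isotopies.} Suppose $\phi$ fixes $N_+$. Then $\phi$ commutes with $\sigma_+$, so $\sigma_+$ also straightens $\phi F$, and (A) gives
\[
g(\phi F)=[\phi\sigma_+F]_+=[\sigma_+F]_+=g(F).
\]
If $\phi$ fixes $N_-$, use $\sigma_-$ in the same way. For an arbitrary isotopy, Lemma \ref{lem:frag} with $A_0=N_+$ and $A_1=N_-$ now shows that $g(\phi_tF)$ is locally constant in $t$, hence constant.

\emph{Step 3: the defining relations.} Consider a change of core, a linearity relation, or an enclosement, with arbitrary cores on the fillings involved. In each case these fillings agree outside a $1$-handlebody $B'$ that contains their inputs. By Step 2 and Lemma \ref{lem:straight}(2), we may assume that $B'$ misses $N_+$. A single $\sigma_+$ then straightens all of the fillings and fixes $B'$, and we may compute $g$ with $s=0$. The resulting fillings of $X$ do not depend on the cores, and they satisfy the same relation, inside $B'\subset\Int X$. Finally, an isotopy of a skein rel boundary extends to an ambient isotopy, and so is covered by Step 2. Hence $g$ defines a linear map $\Sk(X';L)\to\ol M$.

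We have $cg(F)=\sigma_+F_s=F$ in $\Sk(X';L)$, by Lemma \ref{lem:move} and enclosement. Conversely, if $G$ is a filling of $(X,K(P)\cup L)$, then $c(G)$ is already straight over $D_+$. Taking $\sigma_+=\id$ and $s=0$ gives $gc(G)=G$.
\end{proof}

\section{3- and 4-Handles}\label{sec:34}

Now let $k\in\{3,4\}$. Then $M=\Sk(X;L)$ and $M_i=\Sk(X^i;L)$, and $c$ and $\Phi_i$ are induced by inclusions. By Theorem \ref{thm:exact}, we only need to find the image of $\Phi-\Psi$. Let $\delta=E\cap\{x_1=0\}$, a $(k-1)$-disk that separates $D_+$ from $D_-$ in $E$.

\begin{lemma}\label{lem:span}
If $k=4$, then $M_i$ is spanned by fillings disjoint from $E\times C_i$. If $k=3$, it is spanned by fillings that meet $E\times C_i$ only in finitely many disks $\delta\times\{t_j\}$, with $t_j\in\Int C_i$, framed by the $C_i$ direction.
\end{lemma}

\begin{proof}
The set $E\setminus\Int(D_+\cup D_-)$ is a regular neighborhood of $\del E\cup\delta$ in $E$. Up to a collar, $X^i$ is therefore obtained from $X\setminus(\Int E\times C_i)$ by attaching a $(k-1)$-handle with core $\delta\times\{0\}$. Since $k-1\geq2$, the capping map of this handle is surjective by Theorem \ref{thm:exact}. When $k=3$, we place the patterns on the diameter $\{0\}\times C_i$ of its cocore.
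\end{proof}

For $k=3$, write $C_i=[-1,1]$. Let $\gamma_i$ be an oriented equator of the attaching sphere $S_i=\del D_+\times\{0\}$, framed by the $C_i$ direction. The two hemispheres of $S_i$, pushed into a collar glued onto $\del X$, induce maps $\Delta_i^\pm\colon\Sk(X;L\cup\gamma_i)\to\Sk(X;L)$.

\begin{proposition}\label{prop:three}
For $k=3$, the map $c\colon\Sk(X;L)\to\Sk(X';L)$ is surjective, with kernel $\sum_i\im(\Delta_i^+-\Delta_i^-)$.
\end{proposition}

\begin{proof}
The two hemispheres are isotopic rel boundary across the core $D_+\times\{0\}$, so $c\Delta_i^+=c\Delta_i^-$. By Theorem \ref{thm:exact}, it remains to show that $\Phi_iF-\Psi_iF\in\im(\Delta_i^+-\Delta_i^-)$ for $F$ as in Lemma \ref{lem:span}.

Let $W=E\setminus\Int D_+\cong\del E\times I$. The fillings $\Phi_iF$ and $\Psi_iF$ differ only in the shells $W\times\{t_j\}$, where they consist of $\delta$ and $r(\delta)$, respectively. In $W$, the disk $\delta$ is parallel to the hemisphere $\{x_1\leq0\}$ of $\del E$. In $E\setminus\Int D_-$, it is parallel to the hemisphere $\{x_1\geq0\}$. Since $r$ fixes $\del E$ and takes $D_-$ to $D_+$, the disk $r(\delta)$ is parallel in $W$ to $\{x_1\geq0\}$.

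The shells are disjoint, so we may replace $\delta$ by $r(\delta)$ in one shell at a time. At the $j$th step, let $G$ be the filling that has the annulus $\del\delta\times I$ in the $j$th shell instead. It has one new boundary component, an equator of $\del D_+\times\{t_j\}$. The fillings before and after this step are obtained from $G$ by capping with the two hemispheres of that sphere. Sliding $t_j$ to $0$ and rotating the sphere gives an isotopy $\phi$ of $(X,L)$ that carries the sphere to $S_i$ and its oriented equator to $\gamma_i$. By Lemma \ref{lem:move}, the step changes the class in $\Sk(X;L)$ by $\pm(\Delta_i^+-\Delta_i^-)(\phi G)$. Summing over $j$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:four}
For $k=4$, the map $c\colon\Sk(X;L)\to\Sk(X';L)$ is an isomorphism.
\end{proposition}

\begin{proof}
The half turn $\rho_i$ is supported in $E\times C_i$, so it fixes the fillings of Lemma \ref{lem:span}. Hence $\Phi=\Psi$, and Theorem \ref{thm:exact} applies.
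\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (1) is Proposition \ref{prop:one}. Items (2), (3) and (4) are Corollary \ref{cor:two}, Proposition \ref{prop:three} and Proposition \ref{prop:four}, applied with $X=X_1$, $X_2$ and $X_3$, respectively. The gradings in (1) and (2) were treated above, and the maps in (3) and (4) are induced by inclusion. In (3), the two cappings of a homogeneous filling have the same bidegree and the same class in $H_2(X_3,L;R)$. So the coequalizer splits over the skein gradings $\alpha'$ of $X_3$, and its $\alpha'$ summand is the quotient of the sum of those graded pieces of $\Sk(X_2;L)$ whose grading maps to $\alpha'$.
\end{proof}

\begin{thebibliography}{RSWWZ25}

\bibitem[EK71]{EK71}
R.~D. Edwards and R.~C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem[MN22]{MN22}
C.~Manolescu and I.~Neithalath, \emph{Skein lasagna modules for 2-handlebodies}, J. Reine Angew. Math. \textbf{788} (2022), 37--76.

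\bibitem[MS26]{MS26}
I.~Montague and I.~Sullivan, \emph{Handle decompositions and the 1-dimensional inputs skein lasagna module}, arXiv:2606.29452 (2026).

\bibitem[MSW26]{MSW26}
G.~Martin, M.~Stelow, and M.~Wattal, \emph{4-dimensional skein modules, handle attachments, and tangles}, arXiv:2602.17825 (2026).

\bibitem[MW12]{MW12}
S.~Morrison and K.~Walker, \emph{Blob homology}, Geom. Topol. \textbf{16} (2012), 1481--1607.

\bibitem[MWW22]{MWW22}
S.~Morrison, K.~Walker, and P.~Wedrich, \emph{Invariants of 4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. \textbf{26} (2022), 3367--3420.

\bibitem[MWW23]{MWW23}
C.~Manolescu, K.~Walker, and P.~Wedrich, \emph{Skein lasagna modules and handle decompositions}, Adv. Math. \textbf{425} (2023), Paper No. 109071.

\bibitem[PS70]{PS70}
J.~Palis and S.~Smale, \emph{Structural stability theorems}, Global Analysis, Proc. Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970, 223--231.

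\bibitem[Roz10]{Roz10}
L.~Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958 (2010).

\bibitem[RST24]{RST24}
I.~Runkel, C.~Schweigert, and Y.~H. Tham, \emph{Excision for spaces of admissible skeins}, arXiv:2407.09302 (2024).

\bibitem[RSWWZ25]{RSWWZ25}
Q.~Ren, I.~Sullivan, P.~Wedrich, M.~Willis, and M.~Zhang, \emph{Khovanov skein lasagna modules with 1-dimensional inputs}, arXiv:2510.05273 (2025).

\bibitem[Wil21]{Wil21}
M.~Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, Michigan Math. J. \textbf{70} (2021), 675--748.

\end{thebibliography}

\end{document}
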